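# Factorization of resonance states in the three-disk scattering system with weakly rough boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic resonance states are conjectured to be the product of a classical density and exponentially distributed fluctuations. For the three-disk system the evidence has been numerical. We prove the conjecture for three disks with an arbitrarily weak, flux-conserving random-matrix boundary condition, which models surface roughness. With overwhelming probability it holds for every resonance state in a window of decay rates above the natural one, in position and in Husimi representation. If the roughness is removed after the semiclassical limit, the classical factor converges to a conditionally invariant measure, which we give in closed form. The heuristic temporal-distance measure is a limiting case. The measure depends on how the roughness was distributed, so ray dynamics alone does not determine it. We also derive the Weyl law for these resonances. Perfectly smooth disks are not covered.

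## 1. Introduction

Two statements describe the eigenstates of a closed chaotic system. On large scales almost all of them are uniform, by the quantum ergodicity theorem [1]. On the scale of the wavelength they are expected to fluctuate like Gaussian random waves [2].

In chaotic scattering the large-scale structure depends on the decay rate $\gamma$. Resonance states live on the backward-trapped set [3], and their semiclassical limits are conditionally invariant measures [4]. At the natural decay rate $\gamma_{\rm nat}$ one observes the natural measure $\mu_{\rm nat}$. For larger rates several measures have been proposed [5, 6]. The factorization conjecture [7] asserts that $|\psi|^2=\rho_\gamma\,\eta$, where $\rho_\gamma$ is a smoothed conditionally invariant measure and $\eta$ is exponentially distributed with mean one.

Schmidt and Ketzmerick [8] confirmed this numerically for three disks. Their candidate for $\rho_\gamma$, the temporal-distance measure of Ref. [6], came close to the averaged states, but the states did not converge to it. Ketzmerick, Lorenz and Schmidt [9] then conjectured a selection criterion for Ulam matrices and found numerical convergence. That criterion follows from a random vector model for locally randomized dynamics [9, 10] and has been extended to left-right representations [11]. To our knowledge, the factorization has not been derived from the wave equation of any scattering system.

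Weak random perturbations often make non-Hermitian problems tractable. They produce Weyl laws [12], and their effect on eigenvectors has been analyzed for Toeplitz matrices [13]. For non-Hermitian random matrices, Gaussian eigenvector statistics [14] and exact eigenvector densities [15] are available.

In this paper we treat the Helmholtz equation outside three disks with a self-adjoint random boundary condition of strength $\delta$. We count its resonances (Theorem 1) and prove that their states factorize at large wavenumber (Theorem 2). We then show that for $\delta\to0$ the classical factor converges to

$$
d\mu_\gamma(x)\;\propto\;\Big(\sum_j b(x_j)\,e^{\gamma t_j}\Big)^{\gamma_{\rm nat}/\gamma-1}d\mu_{\rm nat}(x)
\tag{1}
$$

(Theorem 3). The sum runs over the bounces $x_j$ of the unperturbed ray through $x$, which occur at times $t_j$, and $b$ is the local coupling to the roughness. Throughout, the semiclassical limit is taken before $\delta\to0$.

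## 2. Three-disk scattering system with rough boundaries

### 2.1 Classical dynamics

The disks have radius one and centers $\mathbf c_\nu$ at mutual distance $R\ge2.1$, which includes the value used in Refs. [8, 9]. The velocity is one. A bounce is a point $x=(\nu,s,p)$ of the boundary phase space of all three disks. We write $dx$ for the area normalized to one, and $p_\perp=\sqrt{1-p^2}$.

The next bounce, if there is one, is $Fx$. It follows after a time $\ell(x)\ge R-2$. The orbit of $x$ consists of the bounces $x_j=F^jx$ at times $t_j$, with $t_0=0$. Almost every orbit has a finite number $n$ of bounces. We denote its first bounce by $x_-$, the time since the first bounce by $t_-$, and the time until the last one by $t_+$.

A measure on the backward-trapped set is conditionally invariant with rate $\gamma$ if $\mu(FE)=\int_Ee^{\gamma\ell}d\mu$ for all sets $E$ on which $F$ is defined.

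We use two classical facts, derived from standard results in Appendix A. First, the chaotic saddle contains no grazing ray. By compactness, $p_\perp$ is therefore bounded below at bounces far from both ends of an orbit. Second, long-lived rays are distributed according to the natural measure: for bounded continuous $g,h$,

$$
\lim_{t\to\infty}e^{\gamma_{\rm nat}t}\int_{t_->t}g(x)\,h(x_-)\,dx=\int g\,d\mu_{\rm nat}\int h\,d\mu_{\rm in}.
\tag{2}
$$

Here $\gamma_{\rm nat}>0$. The finite nonzero measures $\mu_{\rm nat}$ and $\mu_{\rm in}$ give no weight to the saddle or to grazing orbits. By (2), $\mu_{\rm nat}$ is conditionally invariant with rate $\gamma_{\rm nat}$.

### 2.2 Quantization

Fix any $\gamma_2>\gamma_1>\gamma_{\rm nat}$. For large real $\kappa$ we consider outgoing solutions of $-\Delta\psi=k^2\psi$ in the window

$$
\kappa\le{\rm Re}\,k\le\kappa+1,\qquad \gamma=-2\,{\rm Im}\,k\in[\gamma_1,\gamma_2].
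\tag{3}
$$

Let $m_{\max}=\kappa+O(\kappa^{1/3}\ln\kappa)$ be the smallest positive order at which the Hankel function of the first kind satisfies $|H_m(\kappa)|\ge\kappa^{10}$. We call the modes $e^{ims}$ with $|m|\le m_{\max}$ on the three circles open channels. They span $\mathbb C^N$ with $N\sim6\kappa$. Coherent states and the quantization of a function $g$ are given by

$$
\langle m|x\rangle=(\pi\kappa)^{-1/4}e^{-ims-(m-\kappa p)^2/2\kappa},\qquad
{\rm Op}(g)=\frac{\kappa}{2\pi}\sum_\nu\int g(x)\,|x\rangle\langle x|\,ds\,dp,
$$

where $g$ is continued constantly beyond $p=\pm1$.

Let $\sigma$ be a positive continuous function on the closed phase space, the roughness profile, and put $B={\rm Op}(\sqrt\sigma)$ and $b=\sigma p_\perp$. Let $W$ be drawn from the Gaussian unitary ensemble with $\mathbb E|W_{ij}|^2=1/N$. The boundary condition is

$$
\psi=\frac{\delta}{\kappa}\,BWB\,\partial_n\psi,
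\tag{4}
$$

where $BWB$ is zero on closed channels and the normal points away from the disk. This condition is self-adjoint and becomes the Dirichlet condition at $\delta=0$. Displacing a hard wall by $h(s)$ gives $\psi=-h\,\partial_n\psi$ to first order, and (4) replaces $h$ by a random matrix of size $\delta/\kappa$. Uniform roughness corresponds to $B=1$.

Let $\phi$ be the open-channel part of $\partial_n\psi/\kappa$. Put $u=B\phi$, and write the boundary value of $\psi$ as $Bv$. Then (4) reads $v=\delta Wu$. We fix a compact region $\Omega$ disjoint from the closed disks. Constants $C,c>0$ never depend on $\kappa$.

**Lemma 1** (Appendix B). *For $|k-\kappa|\le C$, the outgoing solutions whose boundary values lie in the open channels are parametrized by $\alpha\in\mathbb C^N$, with $u=\mathcal U(k)\alpha$ and $v=\mathcal V(k)\alpha$. These matrices are holomorphic in $k$ and polynomially bounded in $\kappa$, with $\det\mathcal U\not\equiv0$, and*

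$$
\|\psi\|_{L^2(\Omega)}\le C\|\alpha\|\le C\kappa^{1/6}\big(\|u\|+\|v\|\big).
\tag{5}
$$

The poles are thus the zeros of $\det(\mathcal V-\delta W\mathcal U)$. Where $\mathcal U$ is invertible, resonance states are the null vectors $u$ of

$$
X=K(k)-\delta W,\qquad K=\mathcal V\,\mathcal U^{-1}.
$$

We normalize them by $\|u\|=1$ and define the Husimi function $\mathcal H(x)=N|\langle x|\phi\rangle|^2$.

### 2.3 Orbit matrices

In the ray limit $K$ decomposes into one $n\times n$ matrix for each orbit. Let $o_j$ be the amplitude leaving bounce $j$. The arriving amplitudes are $To$, where, with a suitable choice of phases, the only nonzero elements of $T$ are $T_{j+1,j}=-e^{\gamma(t_{j+1}-t_j)/2}$. With the diagonal matrix $b_j=b(x_j)$ one has

$$
v=b^{-1/2}(1+T)\,o,\qquad u=i\,b^{1/2}(1-T)\,o=:Av .
\tag{6}
$$

Write $|Y|^2=Y^\dagger Y$. For $\zeta=\xi+iy$ and $\lambda\ge0$ define

$$
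G=\big(|A^{-1}-\zeta|^2+\lambda^2\big)^{-1},\qquad
L=-\int\frac{\ln\det G}{n}\,dx,\qquad
S=L+\frac{\xi^2-y^2-\lambda^2}{\delta^2}.
\tag{7}
$$

The quantum counterparts $G_N$, $L_N=-N^{-1}\ln\det G_N$ and $S_N$ have $K$ in place of $A^{-1}$. We write $G(x)=G_{00}$ for the diagonal element at the bounce $x$.

By (6), $o=\mathcal Ou$ with $\mathcal O=\frac12(b^{1/2}A^{-1}-ib^{-1/2})$. A vector $u$ with covariance $\delta^2G$ therefore defines an outgoing flux, a Husimi density and a position density,

$$
I(x)=\delta^2(\mathcal OG\mathcal O^\dagger)_{00},\qquad
\rho(x)=\frac{\delta^2G(x)}{\sigma(x)},\qquad
\rho(\mathbf r)=\frac16\int_0^{2\pi}e^{\gamma t}I(x)\,d\omega .
\tag{8}
$$

In the last integral, $x$ is the previous bounce of the ray through $\mathbf r$ with direction $\omega$, and $t$ is its distance from $\mathbf r$. Rays without a previous bounce contribute zero.

**Lemma 2** (Appendix B). *Let $\kappa\to\infty$ while $\gamma,\zeta,\lambda$ converge, with $\lim\lambda>0$. Then*

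$$
L_N+N^{-1}\ln|\det\mathcal U|^2\;\to\;L+\int(\ln b+\gamma p_\perp)\,dx .
\tag{9}
$$

*If $u$ is complex Gaussian with covariance $\delta^2G_N/N$ and $v=Ku$, then $\mathbb E\|u\|^2\to\delta^2\int G\,dx$. Moreover, $\mathbb E\,\mathcal H(x)\to\rho(x)$ in $L^1(dx)$ and $\mathbb E|\psi(\mathbf r)|^2\to\rho(\mathbf r)$ in $L^1(\Omega)$.*

The parameters $\zeta$ and $\lambda$ are fixed by a saddle point of $S$. Its location is restricted by an inequality valid for every matrix $K$,

$$
|K-\zeta|^2+\lambda^2\le\Big(2+\frac{2|\zeta-\zeta'|^2+\lambda^2}{\delta^2}\Big)\big(|K-\zeta'|^2+\delta^2\big).
\tag{10}
$$

It shows that $L$ and $L_N$ change only logarithmically on the scale $\delta$, so the quadratic term in (7) dominates beyond a universal multiple of $\delta$. In the next lemma and in Sec. 5, constants are also independent of $\delta$.

**Lemma 3.** *For small $\delta$, the function $S(iy,\lambda)$ has a unique maximum, with value $\Phi(\gamma)$, at a point $(y_*,\lambda_*)$. There $|y_*|\le C\delta$, $\delta^C\le\lambda_*\le C\delta$ and $\delta^2\int G\,dx=1$. Furthermore,*

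$$
S(\xi+iy_*,\lambda_*)\ge\Phi+\xi^2/2\delta^2\qquad\text{for }|\xi|\le C\delta .
\tag{11}
$$

*Proof.* By (10) we may assume $|\zeta|,\lambda\le C\delta$. Solving (6) bounce by bounce shows that $A_\zeta=(A^{-1}-\zeta)^{-1}$ is lower triangular, with diagonal elements $ib_j/(1-i\zeta b_j)$ and

$$
(A_\zeta)_{jl}=\frac{2i\sqrt{b_jb_l}\;e^{\gamma(t_j-t_l)/2}}{(1-i\zeta b_j)(1-i\zeta b_l)}\prod_{l<r<j}\frac{1+i\zeta b_r}{1-i\zeta b_r},\qquad j>l .
$$

This has the product form $2iP_jQ_l$, where we choose $|P_0|^2=b_0$. Hence $A_\zeta=2iPQ^{\mathsf T}+E$, with $E$ upper triangular and $|E_{jl}|\le C\sqrt{b_jb_l}\,e^{-c(l-j)}$. The norms $Z_+=\|P\|^2$ and $Z_-=\|Q\|^2$ are

$$
Z_\pm=\sum_jb_j\,e^{\pm\gamma t_j+O(\delta(1+|j|))}.
\tag{12}
$$

We have $G(x)=\|(1+\lambda^2|A_\zeta|^2)^{-1/2}A_\zeta^\dagger e_0\|^2$, with $e_0$ the unit vector at $x$. Dropping $E$ changes the quadratic form $1+\lambda^2|A_\zeta|^2$ by a factor $1+O(\lambda)$, and the vector $A_\zeta^\dagger e_0$ by $O(\sqrt{b_0})$. Thus, uniformly in the orbit,

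$$
\sqrt{\frac{G(x)}{4b(x)}}=\big(1+O(\delta)\big)\sqrt{\frac{Z_-}{1+4\lambda^2Z_+Z_-}}+O(1).
\tag{13}
$$

The same estimate holds for $\sqrt{I(x)}/\delta$, because $(A^{-1}-\zeta)G(A^{-1}-\zeta)^\dagger\le1$.

Put $\gamma'=\gamma-C\delta>\gamma_{\rm nat}$. On bounces with $b\ge c$, $t_+\le C$ and $t_-\ge(2/\gamma')\ln(1/\lambda)$, Eq. (13) gives $G(x)\ge c\lambda^{-2}$. By (2),

$$
\int G\,dx\ge c\,\lambda^{-2(1-\gamma_{\rm nat}/\gamma')}.
$$

Since $F$ preserves area, $\partial S/\partial\lambda^2=\int G\,dx-\delta^{-2}$. A maximum therefore has $\lambda\ge\delta^C$ and $\delta^2\int G\,dx=1$. It is unique, because $G^{-1}$ is affine in $(y,\,y^2+\lambda^2)$, which makes $S$ strictly concave in these variables.

To prove (11), note that $S$ is even in $\xi$, as $A$ is purely imaginary. Also $L$ is subharmonic in $\zeta$, so

$$
\partial_\xi^2L\ge-2|\partial_\zeta^2L|,\qquad
\partial_\zeta^2L=-\int n^{-1}\,{\rm tr}\Big[\big(A_\zeta(1+\lambda^2|A_\zeta|^2)^{-1}\big)^2\Big]dx .
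$$

Split $A_\zeta=A_1+A_2$, where the rank-one matrix $A_1$ carries the largest singular value. Then $\|A_2\|\le\|E\|\le C$. By triangularity, ${\rm tr}A_\zeta$ and ${\rm tr}A_\zeta^2$ are $O(n)$. It follows in turn that ${\rm tr}A_1=O(n)$, ${\rm tr}A_1^2=O(n^2)$ and ${\rm tr}A_1A_2=O(n^2)$.

The matrix being squared equals $aA_1+A_2+O(\lambda^2)$, with $0<a\le1$ and $\|aA_1\|\le1/\lambda$. The trace of its square is thus $O(n^2)$. Since $\int n\,dx<\infty$, we obtain $\partial_\xi^2S\ge2\delta^{-2}-C\ge\delta^{-2}$. ∎

From now on $I_{\gamma,\delta}$ and $\rho_{\gamma,\delta}$ denote (8) at $\zeta=iy_*$, $\lambda=\lambda_*$. They are built from rays alone and do not depend on $\kappa$ or $W$. Uniqueness of the maximum makes them continuous in $\gamma$ and makes $\Phi$ continuously differentiable.

### 2.4 Random-matrix estimates

For an arbitrary $N\times N$ matrix $K$ put

$$
s_N(\xi)=\max_{y,\lambda}S_N(\xi+iy,\lambda),\qquad\Phi_N=\min_\xi s_N(\xi).
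$$

Let $\mathbb G_\xi$ be the complex Gaussian measure with covariance $\delta^2G_N/N$, taken at the maximizer.

**Lemma 4** (Appendix C). *Fix $\delta\in(0,1)$. The following holds uniformly in $K$.*

*(a) $\mathbb E\,\big|\ln|\det X|^2-N\Phi_N\big|\le C\ln N$.*

*(b) Let $\mathcal B\subset\mathbb C^N$ be a cone with $\int e^{-N(s_N(\xi)-\Phi_N)}\,\mathbb G_\xi(\mathcal B)\,d\xi\le e^{-\sqrt N}$. With probability $1-O(N^{-\infty})$, for every unit vector $u_0$ with $\|Xu_0\|\le N^{-2}$ there is $u\notin\mathcal B$ with*

$$
\|u-u_0\|+\|K(u-u_0)\|\le CN^{-1/5}\ln N .
$$

We apply this to the three-disk matrix $K(k)$. By (9), $S_N$ converges locally uniformly to $S$ up to an additive constant. By concavity, its maximizer tends to $(y_*,\lambda_*)$ whenever $\kappa\to\infty$ and $\xi\to0$. Equation (11) for $|\xi|\le C\delta$, and (10) for larger $|\xi|$, give

$$
s_N(\xi)\ge s_N(0)+\xi^2/2\delta^2-o(1),\qquad\text{hence}\qquad\Phi_N=s_N(0)+o(1).
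\tag{14}
$$

These statements hold along every sequence of points $k$ at which $\mathcal U$ is invertible. They are therefore uniform in the window (3).

## 3. Spectrum and Weyl law

We first show that the window contains many poles.

**Theorem 1.** *For sufficiently small fixed $\delta$, the number $\mathcal N$ of poles in (3) satisfies*

$$
\frac{\mathcal N}{\kappa}\to\frac3\pi\big[\Phi'(\gamma_2)-\Phi'(\gamma_1)\big]>0
$$

*in probability as $\kappa\to\infty$. For $\delta\to0$, with a constant $C_\gamma>0$,*

$$
\Phi'(\gamma)\sim C_\gamma\,\delta^{\,2\gamma_{\rm nat}/(\gamma-\gamma_{\rm nat})}\ln(1/\delta).
\tag{15}
$$

*Proof.* Lemma 4(a), together with (9) and (14), gives

$$
N^{-1}\ln|\det(\mathcal V-\delta W\mathcal U)|^2\to\Phi(\gamma)+\int(\ln b+\gamma p_\perp)\,dx
$$

in mean, uniformly for almost every $k$ in a slightly larger window. The last term is harmonic in $k$. Applying $\Delta_k/4\pi$ in the sense of distributions shows that the counting measure of the poles, divided by $N$, converges in probability to $(2\pi)^{-1}d\Phi'(\gamma)\,d{\rm Re}\,k$. This measure gives no weight to the edge of the window, and $N\sim6\kappa$. Equation (15), which implies positivity, is proved in Sec. 5.1. ∎

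For smooth disks with $R=2.1$, the density of poles was found to grow like $\kappa^{0.85}$ [8]. Arbitrarily weak roughness restores the exponent one, with a small prefactor.

## 4. Factorization of resonance states

Let $\mathcal I(z)$ denote either the Husimi function on the boundary phase space or the intensity $|\psi(\mathbf r)|^2$ on $\Omega$.

**Theorem 2.** *Fix a sufficiently small $\delta$, a tolerance $\varepsilon>0$, and a continuous function $g$ with $|g(z,\mathcal I)|\le C(1+\mathcal I)$. With probability $1-O(\kappa^{-\infty})$, every resonance state with pole in (3) satisfies*

$$
\left|\int g\big(z,\mathcal I(z)\big)\,dz-\int dz\int_0^\infty g\big(z,\rho_{\gamma,\delta}(z)\,\eta\big)\,e^{-\eta}\,d\eta\right|<\varepsilon ,
\tag{16}
$$

*where $\gamma$ is the decay rate of that state.*

No average over states or over $W$ is taken. Functions $g$ linear in $\mathcal I$ show that the smoothed intensity of each state is $\rho_{\gamma,\delta}$. General $g$ show that $\mathcal I/\rho_{\gamma,\delta}$ is exponentially distributed in every region where $\rho_{\gamma,\delta}>0$.

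*Proof.* It suffices to treat $g=\mathcal I$ and bounded $g$ that are Lipschitz in $\sqrt{\mathcal I}$. The general case follows by truncation, since $(\mathcal I-M)_+=\mathcal I-\min(\mathcal I,M)$. For these $g$, the first integral in (16), or its square root if $g=\mathcal I$, is a Lipschitz function of the wave amplitude in $L^2(dz)$.

*Gaussian vectors.* Fix $k$. Let $\mathcal B$ be the cone of vectors $u$ which, after normalization and with $v=Ku$, violate (16) with tolerance $\varepsilon/2$.

Draw $u$ from $\mathbb G_\xi$ with $\xi\to0$. The amplitude at each point is a centered complex Gaussian variable, so its intensity is exactly exponential. By Lemma 2 and Sec. 2.4, the mean intensity converges in $L^1$ to $\rho_{\gamma,\delta}$, and $\mathbb E\|u\|^2\to1$. The expectation of the first integral in (16) thus converges to the second.

Write $u=\delta N^{-1/2}G_N^{1/2}w$ with a standard Gaussian vector $w$. Since $\lambda$ stays away from zero, $\|u\|+\|Ku\|\le CN^{-1/2}\|w\|$. By (5) and the completeness of coherent states, both amplitudes are $CN^{-1/3}$-Lipschitz functions of $w$. Gaussian concentration, applied to the integral and to $\|u\|$, yields

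$$
\mathbb G_\xi(\mathcal B)\le Ce^{-cN^{2/3}} .
$$

Use this bound for $|\xi|\le\xi_N$, and (14) for $|\xi|>\xi_N$, where $\xi_N\to0$ sufficiently slowly. This verifies the hypothesis of Lemma 4(b).

*Approximate null vectors.* With probability $1-O(\kappa^{-\infty})$, every unit vector with $\|X(k)u_0\|\le N^{-2}$ is therefore close to a vector outside $\mathcal B$. By (5), their amplitudes differ in $L^2$ by $O(N^{1/6-1/5}\ln N)$, which tends to zero. So $u_0$ satisfies (16) with tolerance $3\varepsilon/4$.

*All poles.* Cover the window by a net of spacing $\kappa^{-M}$ that avoids the zeros of $\det\mathcal U$. With probability $1-O(\kappa^{-\infty})$, the previous conclusion holds at all net points and $\|W\|\le3$. Given a resonance state, keep its coefficients $\alpha$ and move $k$ to the nearest net point. For large fixed $M$, Lemma 1 and Cauchy's estimate show that this produces an approximate null vector and changes the amplitudes by $o(1)$. ∎

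## 5. Semiclassical structure of resonance states

### 5.1 Measure based on an orbit sum

At fixed $\delta$ the density $\rho_{\gamma,\delta}$ contains a diffuse background fed by the roughness. We now remove it. Define

$$
\beta=\frac{\gamma_{\rm nat}}{\gamma},\qquad Z(x)=\sum_jb(x_j)\,e^{\gamma t_j},\qquad d\mu_\gamma\propto Z^{\beta-1}d\mu_{\rm nat},
$$

normalized by $4\int b\,d\mu_\gamma=1$. This is Eq. (1). On the backward-trapped set $Z$ is comparable to $e^{\gamma t_+}$, so the weight $Z^{\beta-1}$ is bounded.

**Theorem 3.** *The measure $\mu_\gamma$ is conditionally invariant with rate $\gamma$. For $\delta\to0$, weakly and uniformly in $\gamma\in[\gamma_1,\gamma_2]$,*

$$
I_{\gamma,\delta}(x)\,dx\to d\mu_\gamma,\qquad\rho_{\gamma,\delta}(x)\,dx\to4p_\perp\,d\mu_\gamma .
$$

*The position density converges to the projection onto the plane of $2\pi e^{\gamma t}\,dt\,d\mu_\gamma(x)$, where $t$ runs along the flight leaving $x$.*

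*Proof.* We have $Z(Fx)=e^{-\gamma\ell(x)}Z(x)$. Thus $Z^{\beta-1}$ gains a factor $e^{(\gamma-\gamma_{\rm nat})\ell}$ per flight, while $\mu_{\rm nat}$ gains $e^{\gamma_{\rm nat}\ell}$. This proves conditional invariance.

The limit is governed by the power-law tail of $Z_-$, as in Kesten's theory of random recursions [16]. Put $\lambda=\lambda_*$ and

$$
t_*=\frac2\gamma\ln\frac1\lambda,\qquad\tau=t_-+t_+-t_*,\qquad f=\frac{\lambda^2Z_-}{1+4\lambda^2Z_+Z_-}.
$$

Lemma 3 gives $t_*\to\infty$ and $\delta t_*\to0$. Long orbits have $b\ge c$ within a bounded time of either end, so (12) implies

$$
f\le C\,e^{C\delta(|\tau|+t_+)}\,e^{-\gamma t_+}\min(e^{\gamma\tau},1).
\tag{17}
$$

The bounces for which $(\tau,t_+)$ lies in a given unit square have area at most $C\lambda^{2\beta}e^{-\gamma_{\rm nat}\tau}$. To see this, map them to their last bounces, which preserves area with bounded multiplicity, and apply (2). Since $0<\gamma_{\rm nat}<\gamma$, the measure $\lambda^{-2\beta}f\,dx$ has exponential tails in $\tau$ and $t_+$, uniformly for small $\delta$. We may therefore restrict both variables to bounded ranges.

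On such ranges $Z_+=(1+o(1))Z(x)$ and $\lambda^2Z_-=(1+o(1))\,e^{\gamma t}h(x_-)$, where $t=t_--t_*$ and

$$
h(x_-)=\sum_{j\ge0}b(F^jx_-)\,e^{-\gamma t_j(x_-)} .
$$

The functions $Z$ and $h$ are continuous almost everywhere with respect to $\mu_{\rm nat}$ and $\mu_{\rm in}$. By (2), the distribution of $(t,x,x_-)$ under $\lambda^{-2\beta}dx$ converges to $\gamma_{\rm nat}e^{-\gamma_{\rm nat}t}dt\,d\mu_{\rm nat}\,d\mu_{\rm in}$. The integral over $t$ is

$$
\int_{-\infty}^\infty\frac{h\,e^{\gamma t}}{1+4Zh\,e^{\gamma t}}\,\gamma_{\rm nat}e^{-\gamma_{\rm nat}t}\,dt=\frac{\pi\beta}{\sin\pi\beta}\,h^\beta\,(4Z)^{\beta-1}.
$$

The first bounce enters only through the constant $\int h^\beta d\mu_{\rm in}$. Hence $\lambda^{-2\beta}f\,dx$ converges to a positive multiple of $\mu_\gamma$.

The main term in (13) has $L^2$ norm of order $\lambda^{\beta-1}\to\infty$, so the remainder $O(1)$ is negligible. The condition $\delta^2\int G\,dx=1$ now fixes the normalization of both limits and gives

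$$
\lambda_*^{2(1-\beta)}\sim{\rm const}\cdot\delta^2 .
\tag{18}
$$

The position density follows from (8), since $d^2\mathbf r\,d\omega=12\pi\,dx\,dt$. The argument allows $\gamma$ to vary with $\delta$, which gives uniformity. ∎

*Proof of (15).* At the maximum only the explicit $\gamma$-dependence of $S$ contributes to $\Phi'$. The determinant of $A_\zeta$ does not depend on $\gamma$, and $\partial_\gamma A_\zeta=\frac12[t_-,A_\zeta]$, with $t_-$ read as a diagonal matrix. Therefore

$$
\Phi'=\lambda^2\int t_-\,\big(G(x)-\tilde G(x)\big)\,dx,\qquad\tilde G=|A_\zeta|^2\big(1+\lambda^2|A_\zeta|^2\big)^{-1}.
$$

The exponential tails found above give $\int t_-G\,dx=\delta^{-2}(t_*+O(1))$. The function $\tilde G(x)$ obeys (13) with $Z_+$ and $Z_-$ exchanged, so the time-reversed version of (17) gives $\int t_-\tilde G\,dx=O(\delta^{-2})$. Thus $\Phi'\sim\lambda_*^2t_*/\delta^2$, and (18) yields (15). ∎

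For uniform roughness, $Z=\sum_j\sqrt{1-p_j^2}\,e^{\gamma t_j}$, and (1) has no adjustable parameter. For any profile the weight is comparable to $e^{-(\gamma-\gamma_{\rm nat})t_+}$. Faster decay thus depletes the neighborhood of the saddle, a trend also seen for smooth disks [8]. For $\gamma\to\gamma_{\rm nat}$ every profile gives the natural measure.

### 5.2 Temporal distance and dependence on the profile

By a diagonal argument, Theorems 1–3 allow $\delta=\delta(\kappa)$ to tend to zero sufficiently slowly. With probability tending to one, the window then contains poles, and all their states converge to the respective $\mu_\gamma$. Along such a sequence the perturbation vanishes, and the classical limit is the ordinary three-disk billiard.

To compare with Refs. [6, 8], let $E_\epsilon$ be the set of bounces that are the last of their orbit within distance $\epsilon$ of the saddle. Let $t_\epsilon(x)$ be the time since that bounce, counted as negative before it, as in Ref. [6].

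**Corollary.** *(a) For every $\gamma>\gamma_{\rm nat}$ there are profiles whose limit measures are not proportional.*

*(b) For all but countably many small $\epsilon$, a suitable vanishing roughness makes the resonance states converge to a multiple of the temporal-distance measure $e^{(\gamma-\gamma_{\rm nat})t_\epsilon}d\mu_{\rm nat}$.*

*Proof.* (a) Increase $\sigma$ in a small neighborhood of a non-grazing last bounce in the support of $\mu_{\rm nat}$. This increases $Z$ on the orbits that exit there and leaves it unchanged on the others. Both sets have positive natural measure.

(b) Each escaping backward-trapped orbit visits $E_\epsilon$ exactly once. For $b=1_{E_\epsilon}$ one therefore has $Z=e^{-\gamma t_\epsilon}$, and $Z^{\beta-1}=e^{(\gamma-\gamma_{\rm nat})t_\epsilon}$ is bounded. For all but countably many $\epsilon$, the boundary of $E_\epsilon$ has natural measure zero. Choose positive continuous profiles decreasing to $1_{\overline{E_\epsilon}}/p_\perp$. Their measures converge to the stated one by monotone convergence. A further diagonal argument lets the profile run through this sequence as $\kappa\to\infty$. ∎

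## 6. Discussion and outlook

For weakly rough disks both factors of the conjecture follow from the wave equation, for each individual state. The classical factor is the explicit measure (1), and the heuristic measure tested in Ref. [8] is exact for one particular distribution of the roughness.

In closed ergodic systems the classical dynamics fixes the limit measure of almost all states. The Corollary shows that this fails for resonance states with $\gamma>\gamma_{\rm nat}$, even among self-adjoint wave problems with the same classical limit. No selection rule that uses only the rays and the decay rate can hold for all of them.

This does not contradict the numerical results for smooth disks [8, 9], where the limits are taken in the opposite order. By Theorem 1, the roughness creates far more resonances than the fractal Weyl law predicts at $\delta=0$, and our theorems describe this larger population. A proof for smooth disks remains open. Natural next steps are to let $\delta$ decrease as a power of $\kappa$ until the two populations are comparable, and to replace $W$ by a local, time-reversal invariant deformation of the wall.

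## Appendix A. Natural measure

Open billiards are usually treated under a no-eclipse condition [17], which requires $R>4/\sqrt3$. We check that the geometry needed here persists down to $R=2.1$; compare Ref. [18].

*Geometry.* Trapped orbits stay in the triangle of the centers. Indeed, beyond one of its sides reflections can only increase the outward velocity component, so the ray escapes in one time direction.

Place disks 1 and 2 at $(\mp R/2,0)$ and disk 3 above them. Suppose a flight between disks 1 and 2 inside the triangle touches disk 3. Its higher endpoint, say on disk 1, has height at least $\sqrt3R/2-1>\sin54^\circ$. Its polar angle thus lies in $(54^\circ,60^\circ]$. The flight does not ascend from this point, so the other ray there has a direction between $108^\circ$ and $150^\circ$.

This second ray starts within $\sin6^\circ<0.105$ of the side joining disks 1 and 3. To reach disk 3 it must advance at least $0.1$ along that side, and hence move outward by more than $0.1\tan48^\circ>0.111$. So it leaves the triangle first, and no trapped orbit grazes.

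Now take any periodic sequence of disks without immediate repetition, and the shortest polygon with vertices in those closed disks. By projection it can be taken inside the triangle. The same argument shows that it crosses no disk, so it is a billiard orbit. The saddle is therefore a non-grazing hyperbolic set coded by a mixing subshift. It is not an attractor, so the zero $\gamma_{\rm nat}$ of the pressure of $-\ln J+\gamma\ell$ is positive [19]. Here $J$ is the unstable Jacobian.

The flight time is non-lattice. Otherwise the time mismatch around a quadrilateral of stable and unstable curves would lie in a discrete group. This mismatch equals the enclosed area $\int ds\,dp$, which is nonzero and can be arbitrarily small.

*Renewal.* We use the following case of the renewal theorem of Lalley and Kombrink [20]. On a one-sided mixing subshift with shift $\vartheta$, let $\varphi$ and $\ell$ be Hölder functions, with $\ell$ non-lattice and cohomologous to a positive function. Let the pressure of $\varphi+\gamma_0\ell$ vanish for some $\gamma_0>0$. Then for every cylinder $Q$, uniformly in $z$,

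$$
\sum_n\ \sum_{w\in Q,\ \vartheta^nw=z}e^{\varphi_n(w)}\,1[\ell_n(w)>t]\;\sim\;h_0(z)\,m(Q)\,e^{-\gamma_0t}.
$$

Here $\varphi_n,\ell_n$ are Birkhoff sums, $h_0$ is positive and continuous, and $m$ is a finite measure.

Split an orbit segment from $x_-$ to $x$ into its first $d$ flights, its last $d$ flights, and a middle part, which stays near the saddle. For a given itinerary, the directions of the incoming and the outgoing ray serve as coordinates. By bounded distortion, the area element is a product of three corresponding factors, and $t_-$ is a sum of three terms. The middle contributions are the inverse unstable Jacobian and the duration of a saddle orbit with that itinerary. The errors vanish as $d\to\infty$, uniformly in the itinerary.

Sum over the middle part by the renewal theorem with $\varphi=-\ln J$. The coboundaries that make $\varphi$ and $\ell$ one-sided are absorbed in the two end factors. The upper and lower limits in (2) then agree, up to an error vanishing as $d\to\infty$, with a functional of $g$ times a functional of $h$. This gives (2).

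The end factors are densities along unstable and stable curves, respectively. On these curves the saddle and the grazing orbits have length zero, so they carry no weight.

## Appendix B. Ray limit of the wave problem

### B.1 Proof of Lemma 1

Following Gaspard and Rice [21], expand in polar coordinates about the three centers,

$$
\psi=\sqrt{\pi\kappa/2}\,\sum_{\nu,m}\alpha_{\nu m}\,i^mH_m(kr_\nu)\,e^{im\theta_\nu}.
$$

Put $q_m=\max(|1-m^2/\kappa^2|^{1/2},\kappa^{-1/3})$. The uniform asymptotics of Bessel functions [22] give the following bounds, for $|k-\kappa|\le C$ and $r$ in a compact subset of $(1,\infty)$:

- In open channels, $|J_m(k)|+|J_m'(k)|\le C(\kappa q_m)^{-1/2}$ and $|H_m(kr)|\le C\kappa^{-1/2}$.
- For $|m|\le\kappa$, also $|H_m(k)|+|H_m'(k)|\le C(\kappa q_m)^{-1/2}$. In the remaining open channels these functions are polynomially bounded.
- In closed channels, $\sum_{|m|>m_{\max}}|H_m(kr)/H_m(k)|^2\le C\kappa^{-20}$.

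By the last bound, the Dirichlet condition in the closed channels can be solved by a Neumann series, holomorphically in $k$, in terms of the open coefficients $\alpha\in\mathbb C^N$. Away from their own disk the closed-channel waves are $O(\kappa^{-9})\|\alpha\|$. Orthogonality in the angle then gives the first inequality in (5).

Near disk $\nu$, the radial function of mode $m$ is proportional to $\alpha_{\nu m}H_m+2\alpha'_{\nu m}J_m$. Graf's addition theorem gives $\alpha'=Y\alpha+O(\kappa^{-9})\|\alpha\|$, where

$$
Y_{\nu m,\nu'm'}=\tfrac12\,i^{m'-m}H_{m'-m}(kR)\,e^{i(m'-m)\arg(\mathbf c_\nu-\mathbf c_{\nu'})}\qquad(\nu\ne\nu').
$$

These entries are $O(\kappa^{-1/2})$, so $\mathcal U$ and $\mathcal V$ are polynomially bounded. The Wronskian of $J_m$ and $H_m$ yields

$$
|\alpha_{\nu m}|\le Cq_m^{-1/2}\big(|(Bv)_{\nu m}|+|\phi_{\nu m}|\big),
\tag{B1}
$$

which gives the second inequality in (5). Finally, for ${\rm Im}\,k>0$ and $u=0$, Green's identity forces $\psi=0$. Hence $\det\mathcal U\not\equiv0$. ∎

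### B.2 Proof of Lemma 2

Write $M\simeq M'$ if $M-M'$ is the sum of a matrix of rank $o(N)$ and one of norm $o(1)$. This relation is familiar from locally Toeplitz sequences [23]. It respects sums, products and continuous functions of Hermitian matrices, provided all matrices involved are bounded outside subspaces of arbitrarily small relative dimension. Under the same condition it respects inverses. In particular, grazing rays can be ignored, because their neighborhoods have arbitrarily small area.

For bounded, almost everywhere continuous symbols, the standard calculus [24] gives ${\rm Op}(g){\rm Op}(g')\simeq{\rm Op}(gg')$ and $N^{-1}{\rm tr}\,{\rm Op}(g)\to\int g\,dx$. We need Egorov's theorem only for multiplication by a phase in the angle or in $m$.

*Propagation.* Put $\hat\alpha_\nu(\omega)=\sum_m\alpha_{\nu m}e^{im\omega}$. The point $(\omega,m/\kappa)$ represents an oriented line through disk $\nu$ with direction vector $\boldsymbol\omega$. Comparing Debye's formula with stationary phase shows that $Y_{\nu\nu'}$ is, up to $O(\kappa^{-1/2})$ in norm, the compression to open channels of multiplication by

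$$
\chi(\omega)\,e^{ik\,\boldsymbol\omega\cdot(\mathbf c_\nu-\mathbf c_{\nu'})}.
$$

The smooth cutoff $\chi$ equals one on lines leading from disk $\nu'$ to disk $\nu$ and zero on the reversed lines. Thus $Y$ carries an amplitude to all later disks on its line.

Let $T_0$ be the part of $Y$ leading to the next disk only. Phases multiply along a line, and a line meets at most three disks. Hence $Y\simeq T_0+T_0^2$ and $T_0^3\simeq0$. Since $2J_m=H_m+H_m^{(2)}$, the outgoing and incoming coefficients are

$$
\alpha+\alpha'\simeq(1-T_0)^{-1}\alpha,\qquad\alpha'\simeq T_0(\alpha+\alpha').
$$

The rays passing through a disk have canceled.

Put $\Theta_\pm={\rm diag}(i^me^{\pm i\varphi_m})$ with the Debye phase $\varphi_m=\sqrt{k^2-m^2}-m\arccos(m/k)-\pi/4$ for $|m|<\kappa$, and with entries one otherwise. These matrices move a line to its exit and entry point on the circle, and they have modulus $\simeq e^{\pm\gamma p_\perp/2}$. Debye's formula now gives (6) up to $\simeq$, with $o=\Theta_+(\alpha+\alpha')$ and $T=\Theta_-T_0\Theta_+^{-1}$. Moreover,

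$$
T\,{\rm Op}(g\circ F)\simeq{\rm Op}(g)\,T,\qquad T^\dagger T\simeq{\rm Op}\big(e^{\gamma\ell}\,1_{t_+>0}\big).
$$

The sets "$j$th bounce of an orbit with $n$ bounces" have boundaries of area zero and exhaust phase space. Up to $\simeq$ they quantize to orthogonal projections, and the polar factor of $-T$ identifies the ranges for consecutive $j$. After this identification, expressions in $T$, $T^\dagger$ and ${\rm Op}(g)$ become direct sums of $n\times n$ matrices of commuting symbols. These are the orbit matrices of Sec. 2.3. In particular $K$ becomes $A^{-1}$, and normalized traces of bounded expressions converge to $\int n^{-1}{\rm tr}(\cdot)\,dx$. This proves the statement on $\mathbb E\|u\|^2$.

*Determinant.* The left side of (9) is $N^{-1}\ln\det(|\mathcal V-\zeta\mathcal U|^2+\lambda^2|\mathcal U|^2)$. By (B1), this matrix is at least $c\,{\rm diag}(q_m)$. It is polynomially bounded, and its trace is $O(N)$ once the $O(\kappa^{1/3}\ln\kappa)$ boundary modes with $|m|>\kappa$ are omitted. The logarithms of its eigenvalues are therefore uniformly integrable, and we may pass to the ray limit.

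In the variable $o$ the limit is $L+\int\ln b\,dx$. The factor $\Theta_+$ adds $\gamma\int p_\perp dx$. The factor $(1-T_0)^{-1}$ adds nothing, since $T_0$ is equivalent to a bounded nilpotent matrix. This proves (9).

*Husimi density.* The covariance of $(u,v)$ is at most $C/N$. Bounded errors $\simeq0$ have trace norm $o(N)$, so they change the mean intensity by $o(1)$ in $L^1$. The diagonal elements of the orbit matrices give $\delta^2G(x)/\sigma(x)$. An off-diagonal element $M$ satisfies ${\rm Op}(g)M{\rm Op}(g)\simeq0$ if no orbit visits the support of $g$ twice. Almost every $x$ has such a neighborhood, so these elements do not contribute.

*Position density.* By (B1), modes with $q_m<\varepsilon$ contribute $O(\varepsilon)$ to $\mathbb E\|\alpha\|^2$. By (5) they may be dropped, and the remaining covariance is $O(1/N)$. For $\mathbf r$ in a small ball, the same stationary-phase representation gives, up to a negligible error,

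$$
\psi(\mathbf r)=\sqrt{\frac{\kappa}{2\pi}}\int\sum_\nu\chi_\nu(\omega)\,e^{ik\,\boldsymbol\omega\cdot(\mathbf r-\mathbf c_\nu)}\,\hat\alpha_\nu(\omega)\,d\omega ,
$$

where $\chi_\nu$ selects the directions leading from disk $\nu$ to the ball. On each line the sum equals the outgoing coefficient of the previous disk, propagated to $\mathbf r$. The diagonal elements thus give $(\kappa/N)\int e^{\gamma t}I\,d\omega$, as in (8).

Off-diagonal elements require an orbit that visits the ball twice. A wavefront emitted from $\mathbf r$ remains divergent under reflection, so only countably many directions return to $\mathbf r$. For bounded $n$, the weight of returning directions therefore vanishes as the ball shrinks. Orbits with large $n$ have arbitrarily small area. Hence the off-diagonal elements do not contribute. ∎

## Appendix C. Proof of Lemma 4

Put $D_\epsilon=\det(X^\dagger X+\epsilon^2)$. Let $\mathbb P_\epsilon$ be the complex Gaussian measure with covariance $(X^\dagger X+\epsilon^2)^{-1}$. Constants may depend on $\delta$. We first prove, for every cone $\mathcal B$,

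$$
\mathbb E\,D_\epsilon\le CN^2e^{N\Phi_N}\qquad(0\le\epsilon\le\delta/N),
\tag{C1}
$$

$$
\mathbb E\,\frac{\mathbb P_\epsilon(\mathcal B)}{D_\epsilon}\le\frac{C\sqrt N}{\epsilon}\int e^{-Ns_N(\xi)}\,\mathbb G_\xi(\mathcal B)\,d\xi\qquad(0<\epsilon\le\delta).
\tag{C2}
$$

By (10), the last integral is at most $Ce^{-N\Phi_N}$.

*Proof of (C1).* Write $D_\epsilon=\det\begin{pmatrix}X&-\epsilon\\ \epsilon&X^\dagger\end{pmatrix}$ as a Grassmann integral over two vectors $\chi_1,\chi_2$. Averaging over $W$ produces the factor $\exp[-\frac{\delta^2}{2N}\sum_{a,a'}(\bar\chi_a\chi_{a'})(\bar\chi_{a'}\chi_a)]$. Decoupling it with a $2\times2$ Hermitian Gaussian matrix, as in the usual duality for characteristic polynomials [25], gives the exact formula

$$
\mathbb E D_\epsilon=CN^2\!\int\det\begin{pmatrix}K-iy_1&-w\\ \bar w&K^\dagger+iy_2\end{pmatrix}
e^{-\frac{N}{2\delta^2}(y_1^2+y_2^2+2|w-\epsilon|^2)}\,dy_1\,dy_2\,d^2w .
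$$

Let $\xi$ minimize $s_N$, and shift $y_1\to y_1-i\xi$, $y_2\to y_2+i\xi$. Fischer's inequality for the two block columns bounds the modulus of the integrand by

$$
\exp\Big\{\tfrac N2\big[S_N(\xi+iy_1,|w|)+S_N(\xi+iy_2,|w|)\big]+2|w|/\delta\Big\}.
$$

Both values of $S_N$ are at most $\Phi_N$. By (10) they decrease quadratically outside a fixed bounded set. This proves (C1).

*Proof of (C2).* The left side equals $\pi^{-N}\int_{\mathcal B}\mathbb E\,e^{-\|Xu\|^2-\epsilon^2\|u\|^2}du$. Write $u=\sqrt{Ns}\,e/\delta$ with $\|e\|=1$, and put

$$
\theta=\frac{s}{1+s},\qquad\langle e,Ke\rangle=t+iq,\qquad h^2=\|Ke\|^2-t^2-q^2 .
$$

The vector $We$ has one real Gaussian component along $e$ and $N-1$ complex ones, each of variance $1/N$. Hence

$$
\mathbb E\,e^{-\|Xu\|^2}=\frac{(1+s)^{1-N}}{\sqrt{1+2s}}\exp\Big[-\frac N{\delta^2}\Big(\theta h^2+\frac{\theta t^2}{1+\theta}+sq^2\Big)\Big].
$$

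We use the identity

$$
e^{-\frac N{\delta^2}\frac{\theta t^2}{1+\theta}}=\sqrt{\frac{N(1+\theta)}{\pi\delta^2}}\int e^{-\frac N{\delta^2}[\theta(t-\xi)^2+\xi^2]}\,d\xi
$$

and the inequality $sq^2\ge\theta(q-y)^2-y^2$, valid for every real $y$. For each $\xi$ choose the maximizer $(y,\lambda)$ and put $\mathcal Q=\langle e,G_N^{-1}e\rangle$. Then

$$
\theta h^2+\theta(t-\xi)^2+\xi^2+sq^2\ge\theta\mathcal Q+\xi^2-y^2-\lambda^2 .
$$

The remaining radial integral satisfies

$$
\frac{(N/\delta^2)^N}{\Gamma(N)}\int_0^\infty\frac{\theta^{N-1}e^{-N(\theta\mathcal Q+\epsilon^2s)/\delta^2}}{\sqrt{1+2s}}\,ds\le\frac C\epsilon\,\mathcal Q^{-N}.
$$

For $s\le1$ this follows from $ds\le4\,d\theta$ and the Gamma integral. For $s\ge1$ it follows from $\theta\ge\frac12$, the bound $a^Ne^{-Na}\le e^{-N}$, and Stirling's formula. Finally, the normalized spherical integral of $1_{\mathcal B}\mathcal Q^{-N}$ equals $\det G_N\cdot\mathbb G_\xi(\mathcal B)$. This proves (C2).

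*Part (a).* Let $a$ be the minimum of $\delta$ and the smallest singular value of $X$. Since $D_{\delta/N}\ge D_0\,\delta^2/(Na)^2$, Eq. (C1) gives

$$
\mathbb E[D_0/a^2]\le N^Ce^{N\Phi_N}.
$$

For $\epsilon\le a/\sqrt N$ one has $D_\epsilon\le3D_0$. Integrating (C2) with $\mathcal B=\mathbb C^N$ against $\epsilon^{1/2}d\epsilon$ therefore gives

$$
\mathbb E[a^{3/2}/D_0]\le N^Ce^{-N\Phi_N}.
$$

Now $D_0^{-1}=(a^{3/2}/D_0)^4(D_0/a^2)^3$, so Hölder's inequality yields $\mathbb E D_0^{-1/7}\le N^Ce^{-N\Phi_N/7}$. Together with (C1) and Jensen's inequality this proves (a).

*Part (b).* Put $\epsilon=N^{-2}$ and $\Lambda=\ln^2N$. With probability $1-O(N^{-\infty})$ we have $\|W\|\le3$ and, by Markov's inequality,

$$
D_{2\epsilon}\le e^{N\Phi_N+\Lambda},\qquad D_\epsilon\ge e^{N\Phi_N-\Lambda},\qquad\mathbb P_\epsilon(\mathcal B)\le e^{2\Lambda-\sqrt N}.
$$

Fix such a $W$. Under $\mathbb P_\epsilon$ the mean of $\|Xw\|^2$ is at most $N$, and the mean of $\|\epsilon w\|^2$ is

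$$
{\rm tr}\,\frac{\epsilon^2}{X^\dagger X+\epsilon^2}\le\ln\frac{D_{2\epsilon}}{D_\epsilon}\le2\Lambda .
$$

The symmetric set $\mathcal A=\{w:\|\epsilon w\|\le3\ln N,\ \|Xw\|\le2\sqrt N\}$ thus has measure at least $\frac12$.

Given $u_0$, translate $\mathcal A$ by $w_0=N^{1/5}u_0/\epsilon$. By symmetry,

$$
\mathbb P_\epsilon(\mathcal A+w_0)\ge e^{-\|Xw_0\|^2-\epsilon^2\|w_0\|^2}\,\mathbb P_\epsilon(\mathcal A)\ge\tfrac12e^{-2N^{2/5}}>\mathbb P_\epsilon(\mathcal B)
$$

for large $N$. So some $w\in\mathcal A$ has $w_0+w\notin\mathcal B$. The vector $u=u_0+\epsilon N^{-1/5}w$ then lies outside the cone $\mathcal B$. It obeys the stated bound because $K=X+\delta W$. ∎
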